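\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\UP}{\mathrm{UP}(q^2)}
\newcommand{\PG}{\mathrm{PG}(2,q^2)}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Open problem}

\title{Triangle-free sets in the unitary polarity graph:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a projective plane of order $q^2$ with a unitary polarity. Mattheus and Pavese proved by eigenvalue methods that a set of non-absolute points containing no triangle of the polarity graph has size at most $(q^4+q)/2$, and that a set of this size meets every line in $(q^2\pm q)/2$ points. We obtain both statements at once from a single sum of squares. We also give a short verification of their example of size $q^4/2$ in $\PG$, $q$ even.
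\end{abstract}

\section{Introduction}

Let $\perp$ be a polarity of a finite projective plane $\pi$. Thus $x\mapsto x^\perp$ is a bijection from points to lines such that $x\in y^\perp$ if and only if $y\in x^\perp$. Joining $x$ and $y$ whenever this relation holds gives the \textbf{polarity graph}. The points with $x\in x^\perp$ are called \emph{absolute}. The polarity is \emph{unitary} if $\pi$ has square order $q^2$ and there are $q^3+1$ absolute points; as in \cite{MP}, the graph is then written $\UP$. We call a set of points \emph{triangle-free} if no three of its points are pairwise adjacent.

Polarity graphs have many edges and no $4$-cycles, so their triangle-free subgraphs are a source of dense graphs of girth at least five. Absolute points lie in no triangle, which leads to the following question.

\begin{question}
How large can a triangle-free set of non-absolute points be?
\end{question}

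For the orthogonal polarity of a Desarguesian plane of odd order, the answer is asymptotically half of the points: Parsons \cite{P} gave the construction, and Mubayi and Williford \cite{MW} the upper bound. Loucks and Timmons \cite{LT} extended the upper bound to all polarities of finite planes. In the unitary case, Mattheus and Pavese sharpened it as follows.

\begin{theorem}[\cite{MP}]\label{upper}
Every triangle-free set $S$ of non-absolute points of $\UP$ satisfies
\[|S|\le \frac{q^4+q}{2}.\]
In case of equality, the line $x^\perp$ contains $(q^2-q)/2$ points of $S$ when $x\in S$, and $(q^2+q)/2$ points of $S$ when $x\notin S$.
\end{theorem}

The proof in \cite[Section 3]{MP}, the only one we know of, starts from the eigenvalues of $\UP$, passes to the subgraph of non-absolute points by interlacing, and applies the expander mixing lemma. The case of equality needs a second argument, based on a $3\times3$ quotient matrix and Haemers' theorem on tight interlacing.

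In the first part of this note we replace all of these steps by one double count. The count is an instance of the classical variance trick, which was used in place of eigenvalues by Murphy and Petridis \cite{MuP} for incidence bounds and, closest to our use, by Bishnoi, Mattheus and Schillewaert \cite[Section 5]{BMS} for minimal multiple blocking sets. Our observation is that it should be applied to a subset $T\subseteq S$ of size exactly $(q^4+q)/2$. The relevant sum of squares is then $q^2|T|$, while each point of $S$ contributes at least $q^2$ to it. This forces $S=T$ and determines every term of the sum.

The second part concerns the companion result, which shows that Theorem \ref{upper} is asymptotically best possible.

\begin{theorem}[\cite{MP}]\label{lower}
If $q$ is even, the unitary polarity graph of $\PG$ has a triangle-free set of $q^4/2$ non-absolute points.
\end{theorem}

Here the example is that of Mattheus and Pavese, and only its verification is different: we expand one vector in an orthogonal basis. The further results of \cite{MP}, such as those on the Figueroa plane, are not revisited.

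\section{Preliminaries about $\UP$}\label{prelim}

Let $\cU$ be the set of absolute points. We use one standard fact \cite[Chapter XII]{HP}: \emph{if $x$ is non-absolute, then $x^\perp$ contains exactly $q+1$ points of $\cU$}, and hence $q^2-q$ non-absolute points. For completeness, a proof is included in Remark \ref{unital}. The following pairing is also known, see \cite[Lemma 2.2]{LT} and \cite[Section 2]{MP}.

\begin{lemma}\label{pairs}
Let $x$ be non-absolute. The non-absolute points of $x^\perp$ split into pairs $\{y,\,x^\perp\cap y^\perp\}$, each forming a triangle with $x$. In particular, if $x$ lies in a triangle-free set $S$ of non-absolute points, then $|x^\perp\cap S|\le (q^2-q)/2$.
\end{lemma}

\begin{proof}
Let $y\in x^\perp$ be non-absolute and put $z=x^\perp\cap y^\perp$. Since $x\notin x^\perp$ and $y\notin y^\perp$, the points $x,y,z$ are distinct, so they form a triangle. The line $z^\perp$ passes through $x$ and $y$, and therefore meets $x^\perp$ only in $y$. Hence $z$ is non-absolute, and the same construction applied to $z$ returns $y$. Finally, $S$ contains at most one point of each of the $(q^2-q)/2$ pairs.
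\end{proof}

\section{The upper bound}

The next lemma holds in any projective plane of order $q^2$. Sums over $\ell$ run over all lines.

\begin{lemma}\label{count}
If $T$ is a set of $m(q^2-q+1)$ points, then
\[\sum_\ell\bigl(|\ell\cap T|-m\bigr)^2=q^2|T|.\]
\end{lemma}

\begin{proof}
Put $t=|T|$. Each point is on $q^2+1$ lines, two distinct points are on one line, and there are $(q^2-q+1)(q^2+q+1)$ lines. Hence
\[
\sum_\ell|\ell\cap T|^2=t(t+q^2),\quad
\sum_\ell|\ell\cap T|=t(q^2+1),\quad
\sum_\ell m^2=tm(q^2+q+1).
\]
Expanding the square gives $t\bigl(t+q^2-m(q^2-q+1)\bigr)=q^2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $m=(q^2+q)/2$, so that $m(q^2-q+1)=(q^4+q)/2$. Suppose that $S$ has at least this many points, and choose $T\subseteq S$ with exactly this many. For every $x\in S$ we have $|x^\perp\cap T|\le m-q$ by Lemma \ref{pairs}. So Lemma \ref{count} gives
\[
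q^2|S|\;\le\;\sum_{x\in S}\bigl(|x^\perp\cap T|-m\bigr)^2\;\le\;\sum_\ell\bigl(|\ell\cap T|-m\bigr)^2\;=\;q^2|T|.
\]
Thus $S=T$, which proves the bound, and both inequalities are equalities. The first now says that $|x^\perp\cap S|=m-q$ for $x\in S$, and the second that all other lines meet $S$ in $m$ points.
\end{proof}

\begin{remark}\label{unital}
The fact quoted in Section \ref{prelim} also follows from Lemma \ref{count}, with $T=\cU$ and $m=q+1$. Distinct absolute points $x,y$ are never adjacent, as otherwise $x^\perp$ and $y^\perp$ would both be the line $xy$. So each of the $|\cU|$ lines $x^\perp$, $x\in\cU$, meets $\cU$ in one point and contributes $q^2$ to the sum. These lines exhaust the total $q^2|\cU|$, and every other line must meet $\cU$ in $q+1$ points.
\end{remark}

\section{The Desarguesian plane}

All unitary polarities of $\PG$ are projectively equivalent \cite[Chapter 5]{JH}. We may therefore let points $\langle v\rangle$ and $\langle w\rangle$ be adjacent when $h(v,w)=0$, where
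\[h(v,w)=v_1w_2^q+v_2w_1^q+v_3w_3^q,\qquad v,w\in\F_{q^2}^3.\]
To a non-absolute point $\langle v\rangle$ we attach the weight
\[f(v)=\frac{v_1^{q+1}}{h(v,v)}\in\F_q,\]
which is unchanged when $v$ is rescaled.

\begin{lemma}\label{weights}
The weights of three non-absolute points forming a triangle add up to $0$.
\end{lemma}

\begin{proof}
Vectors representing the three points are non-isotropic and pairwise orthogonal, so they form an orthogonal basis $B$. Expanding $u=(0,1,0)$ in this basis gives
\[u=\sum_{v\in B}\frac{h(u,v)}{h(v,v)}\,v=\sum_{v\in B}\frac{v_1^q}{h(v,v)}\,v.\]
Now compare first coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\Tr:\F_q\to\F_2$ be the trace, and let $S$ consist of the non-absolute points whose weight has trace $1$. Since $1+1+1\ne0$ in $\F_2$, Lemma \ref{weights} shows that $S$ is triangle-free.

There are $q/2$ elements $c\in\F_q$ of trace $1$, all non-zero. The points of weight $c$ are the points $\langle(1,y,z)\rangle$ with $y+y^q=c^{-1}-z^{q+1}$. As $y\mapsto y+y^q$ maps $\F_{q^2}$ linearly onto $\F_q$, each of the $q^2$ values of $z$ gives $q$ values of $y$. Hence $|S|=(q/2)\,q^3=q^4/2$.
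\end{proof}

\begin{remark}
For $c\neq0$, the points of weight $c$ together with $\langle u\rangle$ form the Hermitian curve with parameter $\lambda=-1/c$ in the pencil of \cite[Section 4.1]{MP}. For non-zero weights, Lemma \ref{weights} is equivalent to the relation $\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_1\lambda_3=0$, obtained there by normalising a triangle with a group of order $q^3$ and eliminating its coordinates. The proof above identifies this relation as Parseval's identity for the isotropic vector $u$. In other words, $f$ is a finite analogue of a frame function in the sense of Gleason \cite{G}.
\end{remark}

\section{Conclusion and open problems}

It was noted in \cite{MP}, using known results on two-intersection sets, that the bound of Theorem \ref{upper} is not attained in $\mathrm{PG}(2,4)$ or $\mathrm{PG}(2,9)$. A parity argument excludes half of the values of $q$, in any plane.

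\begin{cor}
If $q\equiv1$ or $2\pmod 4$, the inequality in Theorem \ref{upper} is strict.
\end{cor}

\begin{proof}
Suppose that equality holds. Each $x\in S$ has $(q^2-q)/2$ neighbours in $S$, so exactly one in each of the pairs of Lemma \ref{pairs}. In particular there is a non-absolute point $z\notin S$. If $\{x,y\}$ is a pair on $z^\perp$ with $x\in S$, then $\{y,z\}$ is a pair on $x^\perp$, and so $y\in S$. Thus $z^\perp\cap S$ is a union of pairs. Its size $(q^2+q)/2$ is therefore even, that is, $q\equiv0$ or $3\pmod4$.
\end{proof}

We do not settle the following two problems, the second of which is from \cite{MP}.

\begin{problem}
Is the bound $(q^4+q)/2$ attained in some plane with $q\equiv0$ or $3\pmod 4$?
\end{problem}

\begin{problem}
For $q$ odd, does the unitary polarity graph of $\PG$ have a triangle-free set of $(1/2-o(1))\,q^4$ points?
\end{problem}

\end{document}
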